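# HOW MUCH FRACTALITY CAN RANDOMNESS PRODUCE?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly placed rods are known to imitate a fractal over one to two decades. We determine how far such an imitation can go, for independent convex particles of any shapes, sizes, orientations and density, in any embedding dimension. For every non-integer dimension $D<2$, some system of random rods follows its power law at least as closely as the given system, at all scales simultaneously. At a prescribed tolerance we find the largest possible scaling range exactly for $D<2$, and up to an explicit remainder for $D>2$. On the line, convex repulsion of any strength can neither lengthen this maximal range nor, at low coverage, remove the effect. For $D=1/2$, a tolerance of about 8% and coverage at most 0.07, the range always lies between 1.00 and 1.88 decades. For rods, the maximal range vanishes as the cube root of the tolerance. In three dimensions rods are outperformed at small tolerance for $2<D<3$, and the cube root is replaced there by a fifth root precisely when $D\le 7-2\sqrt6$.

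## 1. Introduction

An empirical fractal obeys its power law only between two cutoffs, and surveys of the experimental literature put these mostly 0.5 to 2 decades apart [4,5]. Lidar, Malcai, Biham and Avnir [1], following Ref. [2], observed that dilute random rods give a nearly straight box-counting plot over just such a range. They proposed randomness as a common origin of the reported scaling.

Their evidence consists of exact box-counting functions for particular models, whose range of linearity is then found by numerical regression. The models include spheres of equal or distributed radii [2], hard rods [1,2] and needles in the plane [3]. Related later work treats the bias caused by finite sampling [6] and the effect of clustering on empty-space functions [7]. To our knowledge, no bound on the scaling range is available that covers all shapes and densities.

Three questions therefore remain. First, can some other random model do much better than rods? Second, how many decades can randomness supply at a given accuracy? Third, does the effect survive correlations other than a hard core? We answer them below. No simulation is used, and the few numerical values are evaluations of elementary formulas [14].

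## 2. The Basic Model

Particle centers form a Poisson process of density $\rho$ in $\mathbb R^n$. Each center carries an independent convex particle $K$, with an arbitrary distribution of shape, size and orientation. Particles may overlap. The mean number of particles meeting a cubic box of side $r$ is $\Lambda(r)=\rho\langle{\rm vol}(K+[0,r]^n)\rangle$, assumed finite. By Minkowski's theorem on mixed volumes, this is a polynomial with nonnegative coefficients [8]. The probability $F(r)$ that a box is occupied is thus

$$F(r)=1-e^{-\Lambda(r)},\qquad \Lambda(r)=\sum_{j=0}^n a_jr^j,\qquad a_j\ge0. \tag{1}$$

As in Ref. [1], we study the expected box count, which for a sample of side $L$ is $\langle N(r)\rangle=(L/r)^nF(r)$.

Rods of length $d$ on a line have $\Lambda=\eta+\rho r$, where $\eta=\rho d\ge0$ is the coverage. We also admit infinitely extended particles, which bounded ones approximate to any accuracy. Slabs then contribute $a_0+a_1r$, and flats of dimension $n-j$ contribute $a_jr^j$. All our upper bounds for this model use Eq. (1) only.

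Fix a non-integer trial dimension $0<D<n$ and write

$$\alpha=n-D=k+\theta,\qquad k\in\{0,1,2,\dots\},\quad 0<\theta<1 .$$

The deviation of the log-log plot from a straight line of slope $-D$ is the *residual*

$$\xi(r)=\ln\frac{F(r)}{c\,r^\alpha}, \tag{2}$$

where $c>0$ is a prefactor. The *range* $\Delta$ at tolerance $\epsilon>0$ is the supremum of $\log_{10}(r_+/r_-)$ over all windows $[r_-,r_+]$ on which $|\xi|\le\epsilon$ for some $c$. Let $\Delta_n(D,\epsilon)$ be the supremum of $\Delta$ over all the models.

This criterion is free of the slope bias of $R^2$ noted in Ref. [1]. We do not confine the window to preassigned cutoffs, so our upper bounds hold for every choice of cutoffs.

We first show that the simplest model is the best imitator.

**Result 1.** *Let $D<2$. For every $n$, every model (1) and every $c$, there is a system of random rods on the line, and a prefactor, with the following property. The residual of the rods with respect to the dimension $1-\theta$, the fractional part of $D$, lies between $0$ and $\xi(r)$ for all $r>0$.*

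The comparison is pointwise. It therefore applies equally to the maximal error and to any weighted sum of squared errors, on any set of box sizes.

Call a positive $C^1$ function $W$ on $(0,\infty)$ *admissible* if it is bounded as $r\to\infty$ and $\omega=\ln W'$ is concave. Here $\omega=-\infty$ wherever $W'\le0$.

The function $W=F/r^k$ is admissible when $D<2$. Indeed, $W'=e^{-\Lambda}B$ with

$$B(r)=\sum_{j=0}^n(j-k)a_jr^{j-k-1}-k\,\frac{e^\Lambda-1-\Lambda}{r^{k+1}} . \tag{3}$$

Every integer power of $r$, positive or negative, is convex for $r>0$. The condition $D<2$ means $n\le k+2$. Hence the only powers in Eq. (3) that can have positive coefficients are $r^0$ and $r^1$, and $B$ is concave. Since $\Lambda$ is convex, $\omega=\ln B-\Lambda$ is concave.

As $\xi=\ln(W/cr^\theta)$, Result 1 follows from the next statement.

**Separation lemma.** *If $W$ is admissible and $P=cr^\theta$, then some function $R=A(1-e^{-\eta-\rho r})$, with $A,\rho>0$ and $\eta\ge0$, lies between $W$ and $P$ at every $r>0$.*

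To prove it, put $p=\ln P'$, which is strictly convex, and seek $R$ with $R'=e^\ell$ and $\ell$ affine. We must arrange that $W-R$ and $R-P$ never have opposite signs.

Let $\Phi$ be any of $W-P$, $W-R$ and $R-P$. The sign of $\Phi'$ is that of a concave function, namely $\omega-p$, $\omega-\ell$ or $\ell-p$. This gives the shape property

> (S) Either $\Phi$ is nonincreasing, or $\Phi'$ is positive on one open interval and negative outside its closure.

In particular $Q=W-P$ has a limit $Q(0)\in[0,\infty]$. Also $Q\to-\infty$ as $r\to\infty$.

If $Q$ is nonincreasing, then $\omega\le p$, and we choose an affine $\ell$ between the concave $\omega$ and the convex $p$. Fix $R(z)=P(z)$ at a zero $z\ge0$ of $Q$. Both $W-R$ and $R-P$ are then nonincreasing and vanish at $z$, as required.

Otherwise $Q$ rises on exactly one interval $(u,v)$. Here $v<\infty$. Also $u>0$, because near zero $\omega$ is bounded above while $p\to\infty$. There are three cases.

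*(a) $Q(u)<0<Q(v)$.* Then $Q$ has zeros $0\le z_1<z_2<z_3$. Choose $R=A-A'e^{-\rho r}$ equal to $P$ at these points. This is possible because, as $\rho$ runs from $0$ to $\infty$, the ratio $[R(z_3)-R(z_2)]/[R(z_2)-R(z_1)]$ runs from $(z_3-z_2)/(z_2-z_1)$ to $0$. The same ratio for the increasing, strictly concave $P$ lies between these limits.

Both $W-R$ and $R-P$ now vanish at all three points. By (S), both have the weak signs $+,-,+,-$ on the successive intervals, the first of which may be empty.

*(b) $Q(u)\ge0$.* Let $z>v$ be the last zero of $Q$, and fix $R(z)=P(z)$. Since $\omega(u)=p(u)$, the tangent to $p$ at $u$ and a supporting line of $\omega$ at $u$ pass through one point. Rotate $\ell$ about this point, with slope between the slopes of these two lines. Because $\omega>p$ on $(u,v)$, the supporting line has the larger slope. Hence $\omega\le\ell\le p$ on $(0,u]$ throughout the rotation.

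At the tangent to $p$ we have $R'\le P'$ everywhere, so $R(u)\ge P(u)$. At the supporting line of $\omega$ we have $R'\ge W'$ everywhere, so $R(u)\le W(u)$. By continuity, some $\ell$ gives $P(u)\le R(u)\le W(u)$.

Both $\Phi=W-R$ and $\Phi=R-P$ then satisfy

$$\Phi'\le0\ \text{ on }(0,u],\qquad \Phi'(u)=0,\qquad \Phi(u)\ge0,\qquad\Phi(z)=0 .$$

By (S), a rise of $\Phi$ can only begin at $u$. Thus $\Phi\ge0$ before $z$ and $\Phi\le0$ after $z$.

*(c) $Q(v)\le0$.* Let $z\in[0,u)$ be the first zero of $Q$, fix $R(z)=P(z)$, and rotate $\ell$ in the same way at $v$. Now $\omega\le\ell\le p$ on $[v,\infty)$. The two extreme lines give $R(v)\le P(v)$ and $R(v)\ge W(v)$, so some $\ell$ gives $W(v)\le R(v)\le P(v)$. For both differences, $\Phi(v)\le0$ and a rise can only end at $v$. Again $\Phi\ge0$ before $z$ and $\Phi\le0$ after $z$.

In every case $R$ lies between $W$ and $P$. Hence $R>0$, and $R\le P$ for large $r$. The second fact forces $\ell$ to have a negative slope $-\rho$, and the first then gives $\eta\ge0$. This proves the lemma.

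## 3. The Maximal Range

We next construct the optimal structure. Take parallel *ribbons*, each the product of a segment of length $a$ and a flat of dimension $n-k-1$. At unit density,

$$\Lambda_*(r)=r^k(a+r),\qquad F_*=1-e^{-\Lambda_*},\qquad g=F_*/r^\alpha . \tag{4}$$

For $k=0$, $F_*$ is the function for rods of coverage $a$.

The sign of $g'$ is that of the strictly concave function

$$1-\theta-\frac{\theta a}{r}-\alpha\,\frac{e^{\Lambda_*}-1-\Lambda_*}{r^{k+1}} .$$

So $g$ falls from $\infty$, rises on at most one interval $(r_2,r_3)$, and falls to $0$. A rise requires both $r>\theta a/(1-\theta)$ and $r^{k+1}<2/\alpha$. The total rise of $\ln g$ is therefore continuous in $a>0$ and zero for large $a$. It is unbounded as $a\to0$, since the function $g$ for $a=0$ vanishes at the origin.

Choose $a$ so that the rise equals $2\epsilon$, and define $r_1<r_2$ and $r_4>r_3$ by

$$g(r_1)=g(r_3)=e^{2\epsilon}g(r_2)=e^{2\epsilon}g(r_4). \tag{5}$$

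With the prefactor $c_*=e^\epsilon g(r_2)$, the residual stays within $\pm\epsilon$ on $[r_1,r_4]$. It equals $+\epsilon,-\epsilon,+\epsilon,-\epsilon$ at the four points. Put $\Delta_*=\log_{10}(r_4/r_1)$.

**Result 2.** *For every $n$, every non-integer $D\in(0,n)$ and every $\epsilon>0$,*

$$\Delta_*\ \le\ \Delta_n(D,\epsilon)\ \le\ \Delta_*+\frac1\alpha\log_{10}\frac1{F_*(r_4)} . \tag{6}$$

*If $D<2$, then $\Delta_n(D,\epsilon)=\Delta_*$.*

The ribbons give the lower bound. For the upper bounds we adapt Chebyshev's alternation argument [9].

Suppose a model stays within tolerance on a window with $r_+/r_->r_4/r_1$. Choose its unit of length so that $r_-=r_1$, and write its prefactor as $\gamma c_*$. Then $F\le\gamma F_*$ at $r_1,r_3$ and $F\ge\gamma F_*$ at $r_2,r_4$. In particular $\gamma F_*(r_4)<1$, so $\Lambda_\gamma=-\ln(1-\gamma F_*)$ is finite up to $r_4$, and

$$\Lambda\le\Lambda_\gamma\ \text{ at } r_1,r_3,\qquad \Lambda\ge\Lambda_\gamma\ \text{ at } r_2,r_4. \tag{7}$$

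Let $\delta_2$ be the second divided difference at $r_1,r_2,r_3$. Its weights have signs $+,-,+$. The function $r^{-k}\Lambda$ is convex, being a nonnegative combination of integer powers. Hence

$$\delta_2[r^{-k}\Lambda_\gamma]\ \ge\ \delta_2[r^{-k}\Lambda]\ \ge\ 0. \tag{8}$$

This forces $\gamma\ge1$. For $k=0$ and $\gamma<1$, the function $\Lambda_\gamma=-\ln(1-\gamma+\gamma e^{-a-r})$ is strictly concave, contradicting Eq. (8). For $k\ge1$ and $\gamma\le1$, expand

$$\gamma^{-1}\delta_2[r^{-k}\Lambda_\gamma]=\sum_{j\ge1}\frac{\gamma^{j-1}}{j}\,\delta_2[g^jr^{j\alpha-k}] .$$

For $j\ge2$ the exponent $j\alpha-k$ exceeds one, and $g(r_2)<g(r_1)=g(r_3)$, so the term is positive. The sum thus increases strictly with $\gamma$. It vanishes at $\gamma=1$, where $r^{-k}\Lambda_\gamma=a+r$. It is therefore negative for $\gamma<1$, again contradicting Eq. (8).

With $\gamma\ge1$ we obtain

$$1>F(r_+)\ge c_*e^{-\epsilon}r_+^\alpha=F_*(r_4)\,(r_+/r_4)^\alpha ,$$

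which proves Eq. (6).

Now let $D<2$. Shrink all lengths of the model slightly, so that its window still contains $[r_1,r_4]$. This raises the prefactor, so Eq. (7) holds with some $\gamma>1$. Then

$$\Lambda_\gamma=\Lambda_*-\ln\left[1-(\gamma-1)(e^{\Lambda_*}-1)\right]$$

is a power series in $r$ with nonnegative coefficients, convergent up to $r_4$. It has infinitely many terms and none below $r^k$.

Let $\delta_3$ be the third divided difference at $r_1,\dots,r_4$. Then $\delta_3[r^m]$ is negative for integers $m<0$, zero for $m=0,1,2$, and positive for $m\ge3$. Since $n\le k+2$,

$$\delta_3[r^{-k}\Lambda]\le0<\delta_3[r^{-k}\Lambda_\gamma].$$

But the weights of $\delta_3$ have signs $-,+,-,+$, so Eq. (7) gives $\delta_3[r^{-k}\Lambda]\ge\delta_3[r^{-k}\Lambda_\gamma]$. This contradiction completes the proof of Result 2.

As an example, take $\alpha=1/2$ and the coverage $a=0.1$ used in Ref. [1]. This choice is optimal at the tolerance $\epsilon_0\approx0.0788$, and [14]

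$$\Delta_1(\tfrac12,\epsilon_0)\approx1.871,\qquad 1.87<\Delta_n(n-\tfrac12,\epsilon_0)<1.93\quad\text{for all } n. \tag{9}$$

By Result 1, the first value also bounds the range for $D=1/2$ and $D=3/2$ in every embedding dimension. Thus, in three or fewer dimensions, *no system of independent convex particles shows a half-integer dimension over two decades at this tolerance.*

## 4. Repelling Rods

The influence of correlations was examined in Ref. [1] through hard rods. For many rods, the formula given there becomes $F=1-(1-\eta)e^{-\rho r/(1-\eta)}$. This is exactly the function for independent rods of coverage $-\ln(1-\eta)$, so a wider class is needed to test the effect of correlations.

Consider $M\ge2$ rods of length $d>0$ in equilibrium on a ring of length $L$, with $\rho=M/L$ and $\eta=\rho d$. Every pair interacts through a potential $V(x)=V(L-x)$ that is convex on $(0,L)$. Infinite values are allowed, provided the partition function is nonzero. The strength and range of $V$ are arbitrary. The class includes free rods, hard rods, and the level repulsion $V\propto-\ln\sin(\pi x/L)$ of random-matrix spectra.

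Here $0<D<1$ and $\alpha=1-D$. Let $x_-<1<x_+$ be the two solutions of

$$h(x)\equiv Dx^{-\alpha}+\alpha x^{D}=e^{2\epsilon}.$$

**Result 3.** *The pointwise comparison of Result 1 holds for every such system, and hence $\Delta\le\Delta_*$. If in addition $2\eta^D\le(1-e^{-1})e^{-2\epsilon}$, then*

$$\log_{10}(x_+/x_-)\ \le\ \Delta\ \le\ \Delta_* . \tag{10}$$

Let $s$ be the spacing between successive centers, and let $S(x)$ be the probability that $s>x$. A box is occupied when its center is within $(d+r)/2$ of a rod center, so

$$F(r)=\rho\,\langle\min(s,d+r)\rangle=\rho\int_0^{d+r}S(x)\,dx . \tag{11}$$

Each pair separation is a sum of successive spacings. The Boltzmann weight is therefore a log-concave function on the simplex of spacings. By Prékopa's theorem, marginals of log-concave functions are log-concave [10]. So $s$ has a log-concave density, and $S$ is continuous and log-concave. Hence $F$ is admissible, and the separation lemma gives the comparison and the upper bound.

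For the lower bound we use a crossing argument familiar from reliability theory [11]. The function $\ln S(x)+\rho x$ is concave and vanishes at zero. Thus $S-e^{-\rho x}$ is first nonnegative and then nonpositive. Its total integral is zero because $\langle s\rangle=1/\rho$. Eq. (11) then gives

$$1-e^{-\rho r}\le F(r)\le\eta+\rho r .$$

Write $f=F/r^\alpha$. These bounds give $f(d)\le2\eta^D\rho^\alpha$ and $f(1/\rho)\ge(1-e^{-1})\rho^\alpha$. By hypothesis, $f(1/\rho)\ge e^{2\epsilon}f(d)$ and $d<1/\rho$. Since $f\to\infty$ at zero, its minimum on $(0,1/\rho]$ is attained at an interior point $r_m$, where $r_mF'=\alpha F$.

By Eq. (11), $F$ is concave and so lies below its tangent at $r_m$. This reads

$$f(xr_m)\le f(r_m)\,h(x).$$

Taking $x=1/(\rho r_m)>1$ gives $h(x)\ge e^{2\epsilon}$, so that $x_+r_m\le1/\rho$. Consequently $1\le f/f(r_m)\le e^{2\epsilon}$ on $[x_-r_m,x_+r_m]$, which proves Eq. (10).

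For $D=1/2$ the lower bound is $4\,{\rm arccosh}(e^{2\epsilon})/\ln10$. At the tolerance $\epsilon_0$, every such system with $\eta\le0.07$ therefore has [14]

$$1.00<\Delta<1.88 . \tag{12}$$

A weaker bound holds in all dimensions, for any stationary system of convex particles. The number $Z$ of particles meeting a box still has a mean $\Lambda(r)$ of the form (1). Suppose that ${\rm Var}\,Z\le\sigma\langle Z\rangle$ at all scales. The Cauchy–Schwarz and Markov inequalities give $\Lambda/(\sigma+\Lambda)\le F\le\min(1,\Lambda)$. So $F/(1-e^{-\Lambda})$ lies between $1/(1+\sigma)$ and $1/(1-e^{-1})$, and

$$\Delta\le\Delta_n\!\left(D,\ \epsilon+\tfrac12\ln\frac{1+\sigma}{1-e^{-1}}\right). \tag{13}$$

An unbounded scaling range thus requires an unbounded variance-to-mean ratio, whatever the density.

## 5. Small-Tolerance Analysis

We now let $\epsilon\to0$. This gives closed formulas, and it shows that the restriction $D<2$ in Results 1 and 2 cannot be dropped. Throughout, $k=0$ and $\beta=1-\alpha$ is the fractional part of $D$.

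**Result 4.** *As $\epsilon\to0$,*

$$\Delta_n(D,\epsilon)\sim\frac1{\ln10}\left(\frac{192\,\epsilon}{\kappa}\right)^{1/3},\qquad
\kappa=\begin{cases}\alpha\beta, & n=1,\quad 0<D<1,\\[2pt] \alpha(\beta-\alpha^2/8), & n=3,\quad 7-2\sqrt6<D<3.\end{cases} \tag{14}$$

*For $n=3$ and $2<D\le7-2\sqrt6\approx2.101$, the ratio $\Delta_3(D,\epsilon)/\epsilon^{1/5}$ stays between two positive constants.*

Regard $\xi$ as a function of $t=\ln r$, with derivatives $\xi^{(j)}$. Call a point *flat* if $\xi^{(1)}=\xi^{(2)}=0$ there.

*Flat points.* Choose the prefactor so that $\xi=0$ at the flat point, and the unit of length so that $c=1$. Then $\Lambda$ agrees there, up to its second derivative, with $G(r)=-\ln(1-r^\alpha)$.

Put $y=rG'$, which increases from $0$ to $\infty$ on $0<r<1$. We have $G=\ln(1+y/\alpha)$ and $r\,dy/dr=y(y+\alpha)$. Differentiation gives

$$\begin{aligned}
r^2G''&=y(y-\beta),\\
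r^3G'''&=y\,[2y^2-3\beta y+\beta(1+\beta)],\\
r^4G''''&=y\,[6y^3-12\beta y^2+\beta(4+7\beta)y-\beta(1+\beta)(2+\beta)].
\end{aligned} \tag{15}$$

Since $e^G-1=y/\alpha$, at the flat point $\xi^{(3)}=(\alpha/y)\,r^3(\Lambda'''-G''')$.

For rods, $\Lambda''=0$ forces $y=\beta$, and so $-\xi^{(3)}=\alpha\beta$. This flat point is realized at the coverage $\eta=G-y=-D-\ln(1-D)>0$.

For $n=3$ we have $r^3\Lambda'''=r^2\Lambda''-2a_2r^2$, and therefore

$$-\xi^{(3)}=\alpha H(y)+\frac{2\alpha a_2r^2}{y},\qquad H(y)=2y^2-(1+3\beta)y+\beta(2+\beta). \tag{16}$$

The minimum of $H$ is $\beta-\alpha^2/8$, attained at $y=1-3\alpha/4$. It is positive exactly when $\beta>5-2\sqrt6$, that is, $D>7-2\sqrt6$. In that case every flat point has $-\xi^{(3)}\ge\kappa$. Equality holds at the minimizing $y$, for the mixture of slabs and points with $a_2=0$ and

$$a_3r^3=\frac{y\alpha}{24},\qquad a_1r=y\left(1-\frac\alpha8\right),\qquad a_0=\ln\left(1+\frac y\alpha\right)-y\left(1-\frac\alpha{12}\right).$$

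All three coefficients are positive. For $a_0$ this follows from $\ln(1+x)\ge2x/(2+x)$, since here $\alpha<0.9$ and so $(1+5\alpha/4)(1-\alpha/12)<2$.

*Lower bound in Eq. (14).* Start from the optimal flat point, placed at $t=0$. Small changes of the positive coefficients let us prescribe $\xi^{(1)}$ and $\xi^{(2)}$ freely near zero. For $n=3$ this holds because $(a_0,a_1,a_3)\mapsto(\Lambda,\Lambda',\Lambda'')$ is invertible. For rods, put $m=\xi^{(1)}+\alpha$. The relations $m=\rho r/(e^\Lambda-1)$ and $\xi^{(2)}=m(1-m-\rho r)$ can be solved for $\rho r$ and $\Lambda$.

For small $T$, choose $\xi=\xi^{(2)}=0$ and $\xi^{(1)}=\kappa T^2/32$ at $t=0$. On $|t|\le T/2$,

$$\xi=-\frac\kappa6\left(t^3-\frac{3T^2}{16}t\right)+o(T^3).$$

The maximal modulus is $\kappa T^3/192+o(T^3)$, which gives the lower bound.

*Upper bound in Eq. (14).* Take a sequence of models with $\epsilon\to0$ and windows $|t|\le T/2$. We may assume $T\ge{\rm const}\cdot\epsilon^{1/3}$. Write $\Lambda=\lambda q$, where $q(1)=1$. Along a subsequence, the polynomials $q$ converge and $\lambda$ converges in $[0,\infty]$. Then

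$$\xi^{(1)}+\alpha=\frac{rq'}{q}\cdot\frac{\Lambda}{e^\Lambda-1}$$

converges with all its derivatives, locally uniformly in $t$. The limit is analytic and tends to an integer as $t\to-\infty$. It cannot equal $\alpha$ on an interval, so $T\to0$.

For each $j\ge1$, the window contains a point at which [12]

$$|\xi^{(j)}|\le 2^{2j-1}j!\,\epsilon/T^j . \tag{17}$$

With $j=1,2$, this shows that the limit is flat at $t=0$. That excludes $\lambda=\infty$, for which $\xi^{(1)}=-\alpha$. It also excludes $\lambda=0$. In that case $\xi^{(1)}+\alpha$ and $\xi^{(2)}$ are the mean and variance of the distribution on the integers given by the coefficients of $q$, and a non-integer mean requires a positive variance.

The limit thus has the form (1), and its flat point obeys $|\xi^{(3)}|\ge\kappa$. Eq. (17) with $j=3$ gives $\limsup T^3/\epsilon\le192/\kappa$, as required.

*The fifth-root regime.* Let $n=3$ and $\beta\le5-2\sqrt6$. The cubic in the last line of Eq. (15) is negative at $y=0$, and its derivative has discriminant $72\beta(\beta-4)<0$. So $G''''$ has a single zero $r_c$. This zero is simple, and $G''''<0$ before it.

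Let $\sum_ja_j(r)x^j$ be the cubic Taylor polynomial of $G(x)$ about $r$. By Eq. (15),

$$a_3=\frac{G'''}6,\qquad a_2=-\frac{yH(y)}{2r^2},\qquad a_1=\frac yr\left[y^2-\left(1+\frac{3\beta}2\right)y+\frac{(1+\beta)(2+\beta)}2\right].$$

The quadratics in $a_3$ and $a_1$ have negative discriminants, so these two coefficients are always positive.

The $r$-derivative of the Taylor polynomial is $G''''(r)(x-r)^3/6$. Hence $a_0$ and $a_2$ increase up to $r_c$ and decrease after it. Since $a_0\to0$ as $r\to0$, we have $a_0(r_c)>0$. Since $\min H\le0$, we have $a_2(r_c)\ge0$.

The Taylor polynomial at $r_c$ is therefore the function $\Lambda$ of a mixture of slabs, lines and points [13]. Its residual is $O(|t-\ln r_c|^5)$, which gives $\Delta_3\ge{\rm const}\cdot\epsilon^{1/5}$.

Conversely, suppose $T/\epsilon^{1/5}\to\infty$ along some sequence with $\epsilon\to0$. The compactness argument above and Eq. (17) yield a cubic $\Lambda$ with $\xi^{(1)}=\dots=\xi^{(5)}=0$ at one point. The fourth and fifth derivatives of $G$ would both vanish there, contrary to the simplicity of $r_c$. This proves Result 4.

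## 6. Conclusions

The limited range found in Ref. [1] for particular models reflects a general bound on independent convex particles. For $D<2$, no choice of shapes, sizes, orientations, density or embedding dimension improves on random rods, and the maximal range is determined exactly by Eq. (5). In three dimensions with $D>2$, mixtures of shapes do better at small tolerance, but the gain is limited by Eq. (6). On the line, convex repulsion of arbitrary strength leaves the range at low coverage between the explicit limits of Eq. (10).

These bounds make the proposal of Ref. [1] testable. A mean box-counting curve that exceeds Eq. (6) cannot come from uniformly and independently placed convex particles.

Two questions remain open: the exact maximal range for $D>2$ at finite tolerance, and a sharp replacement for Eq. (13) for correlated particles in two or more dimensions.
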